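\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, times}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Real}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rthree}{(\R^{3},\xi_{std})}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{assump}[thm]{Assumptions}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{q}[thm]{Question}

\title{Low index SFT curves on Legendrian links via extreme points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Avdek's theorem on holomorphic curves $U$ with boundary on the cylinder over a Legendrian link $\Lambda \subset \Rthree$. The theorem says that once $\Lambda$ is isotoped to be left-right-simple,
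\be
\item the curves of index $1$ are finitely many disks, each with one or two positive punctures and with embedded projection to $\C$;
\item the curves of index $2$ are disks and annuli whose projections are simple and have no interior critical points.
\ee
The original proof deforms curves until they degenerate. We instead count the points of a single curve at which the $x$-coordinate is extremal. This also shows that $\ind(U) \geq 1 + \dim H_{1}(\Sigma)$ for every domain $\Sigma$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We write $\Rthree$ for $\R_{t} \times \C_{x + iy}$ with the contact structure
\begin{equation*}
\xi_{std} = \ker(dt - y\,dx).
\end{equation*}
A Legendrian link $\Lambda \subset \Rthree$ projects to an immersed multicurve $\lambda = \pi_{\C}(\Lambda)$, whose double points correspond to the $\partial_{t}$-chords of $\Lambda$. Symplectic field theory (SFT) \cite{EGH} builds invariants of $\Lambda$ out of holomorphic curves
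\begin{equation*}
U = (s, t, u): \dot{\Sigma} \rightarrow \R \times \R \times \C, \quad U(\partial \dot{\Sigma}) \subset \R \times \Lambda,
\end{equation*}
where $\dot{\Sigma}$ is a compact Riemann surface $\Sigma$ with boundary punctures, at which $U$ is asymptotic to chords. As in \cite{Avdek}, we take $\Sigma$ connected and $u$ non-constant throughout. Section \ref{Sec:Curves} gives the precise conventions.

The contact homology of Chekanov and Eliashberg \cite{Chekanov, Eliashberg} uses disks with one positive puncture, and Ng's rational SFT \cite{Ng:RSFT} uses disks with several. Such disks can be read off from $\lambda$, while curves with more topology generally cannot. Avdek \cite{Avdek} showed that a Legendrian isotopy removes all of the latter in index $1$, and all but annuli in index $2$. His proof excludes the unwanted curves by following them to the boundaries of their moduli spaces.

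\begin{q}
Can the curves of index $1$ and $2$ be classified without deforming them?
\end{q}

\subsection{Main results}

They can, using only classical complex analysis and the Gauss--Bonnet formula. In this way we reprove all of \cite[Theorem 1.2]{Avdek}.

\begin{thm}[Avdek]\label{Thm:Main}
Every Legendrian link in $\Rthree$ is Legendrian isotopic to a left-right-simple one. For left-right-simple $\Lambda$, the holomorphic curves $U = (s, t, u)$ on $\R \times \Lambda$ have the following properties.
\be
\item If $\ind(U) = 1$, then $U$ is a disk with $1$ or $2$ positive punctures and $u$ is an embedding. Modulo holomorphic reparameterization and $s$-translation, the number of these disks is finite.
\item If $\ind(U) = 2$, then $U$ is a disk with at most $3$ positive punctures or an annulus with at most $2$. Both $u$ and $U$ are simple and have no interior critical points.\footnote{A map is \emph{simple} if it does not factor through a branched covering of degree at least $2$.}
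\ee
\end{thm}

The class of links in the theorem is the one introduced in \cite[Definitions 1.3 and 2.1]{Avdek}.

\begin{defn}\label{Def:LRS}
A Legendrian link $\Lambda$ is \emph{left-right-simple} if the following hold.
\be
\item $\Lambda$ is in \emph{good position}: near each self-intersection, $\lambda$ consists of two straight segments, the one with greater $t$-value having slope $-1$ and the other having slope $+1$.
\item The function $x|_{\Lambda}$ is Morse, takes a single value $x_{L}$ at all its local minima, and takes a single value $x_{R}$ at all its local maxima.
\ee
\end{defn}

The restrictions on the domain in Theorem \ref{Thm:Main} are the first two cases of a general bound.

\begin{thm}\label{Thm:Bound}
If $\Lambda$ is left-right-simple, then every holomorphic curve $U$ on $\R \times \Lambda$ satisfies
\begin{equation*}
\ind(U) \geq 2 - \chi(\Sigma) = 1 + \dim H_{1}(\Sigma).
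\end{equation*}
\end{thm}

\subsection{Counting extreme points}

Let $E \subset \partial \Sigma$ consist of the positive punctures and the points sent to vertical tangencies of $\lambda$. Let $b_{\partial}$ and $b_{\Int}$ be the total branching of $u$ on the boundary and in the interior. Computing the rotation angle of the boundary in two ways gives
\begin{equation}\label{Eq:Intro}
\#E = \ind(U) + \chi(\Sigma), \qquad b_{\partial} + 2b_{\Int} = \ind(U) - \chi(\Sigma).
\end{equation}
We combine these identities with three observations.
\be
\item The maximum and minimum of $x \circ u$ are attained only in $E$. So $\#E \geq 2$, which is Theorem \ref{Thm:Bound}.
\item If $b_{\partial} = 0$, the same holds on each boundary circle separately. So an annulus with $\#E = 2$ has boundary branching, which in index $2$ leaves no room for interior branching.
\item If $\#E \leq 3$, then one of the two extreme values is attained only once. This makes $u$ simple.
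\ee

\subsection{Related work and context}

\subsubsection{The original proof}

The only earlier proof of Theorem \ref{Thm:Main} that we know of is the one in \cite{Avdek}. Both identities in \eqref{Eq:Intro} are due to Avdek \cite[Theorems 6.6 and 4.6]{Avdek}, who obtains the first from a list of model paths and the second from a sequence of cut-and-paste reductions. We prove each in a paragraph.

In \cite{Avdek}, the existence of a positive puncture gives $\ind(U) \geq 1 - \chi(\Sigma)$, one less than Theorem \ref{Thm:Bound}. This leaves three cases: annuli of index $1$, curves of index $2$ with $\chi(\Sigma) = -1$, and annuli of index $2$ with an interior critical point. They are excluded in \cite[Sections 6.4 and 6.5]{Avdek} by moving branch points, listing the nodal limits that can occur, and examining their components. Observations (1) and (2) replace that analysis entirely. We use no result of \cite{Avdek}, and no compactness, gluing or transversality theorem.

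\subsubsection{Simple fronts}

The idea of locating the extrema of $x$ comes from Ng \cite[Sections 2.2 and 2.3]{Ng:Computable}. He notes that an immersed disk with one positive corner in a front diagram has a unique locally rightmost point, and that such disks are embedded if all right cusps are aligned. Our contribution is to apply this idea to branched curves of any topology and to feed it into the index formula. The position of $\Lambda$ in Section \ref{Sec:Links} is also obtained by Ng's method. Proposition \ref{Prop:Embedding} corresponds to \cite[Section 6.3]{Avdek}. We prove it by the classical winding number test for univalence, and we deduce finiteness from it as Avdek does.

\subsubsection{Other curve counts}

Dukic \cite{Dukic} defines an invariant that counts annuli on Legendrian knots which need not be left-right-simple. In Heegaard Floer theory, the analogue of Theorem \ref{Thm:Main}(1) is due to Sarkar and Wang \cite{SW}, and the Gauss--Bonnet formula enters index computations through the Euler measure \cite{Lipshitz}.

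\subsection{Organization}

Section \ref{Sec:Links} puts links in left-right-simple position. Section \ref{Sec:Holo} fixes conventions for curves and describes $u$ near a point. Section \ref{Sec:Index} locates the extrema of $x \circ u$ and proves \eqref{Eq:Intro} and Theorem \ref{Thm:Bound}. Theorem \ref{Thm:Main} is proved in Section \ref{Sec:Main}.

\section{Background on left-right-simple links}\label{Sec:Links}

The following is Ng's resolution \cite[Proposition 2.2]{Ng:Computable} applied to a plat front, as in \cite{Avdek}. We recall the construction in order to check Definition \ref{Def:LRS}.

\begin{prop}\label{Prop:Position}
Every Legendrian link is Legendrian isotopic to a left-right-simple link.
\end{prop}

\begin{proof}
Pulling the cusps of a generic front outwards by Reidemeister II moves produces a plat: $2n$ strands running from left to right, joined in adjacent pairs by $n$ cusps at each end. Its Legendrian isotopy class is determined by $n$ and the sequence of crossings, so it is enough to realize these data.

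We draw $\lambda$ from left to right as a union of smooth graphs $y_{i}(x)$, and recover the heights from $t_{i}' = y_{i}$. Call the strands \emph{ordered} at $x$ if the $t_{i}(x)$ and the $y_{i}(x)$ are in the same strict order. The height difference of two ordered strands grows for as long as their projections do not cross.

Start with $n$ disjoint vertical translates of a short arc $x = x_{L} + y^{2}$, $|y| \leq \epsilon$. Lift them to left cusps at heights so far apart that the $2n$ strands are ordered. To realize a crossing of two adjacent strands, let their projections cross once, in segments of slopes $\pm 1$, avoiding the other strands. The strand of slope $-1$ has the greater $t$-value, as good position requires. The height difference of the pair now decreases, and we continue all projections horizontally until it has changed sign. The front has gained exactly the desired crossing, and the strands are ordered again.

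After the last crossing, let the projections of each of the $n$ adjacent pairs cross once more in the same way. Let $A_{k} > 0$ be the height difference of the $k$th pair at this double point. Close the pair by a loop of area $A_{k}$ to the right of the double point, with a single, non-degenerate vertical tangency. We keep the loops in disjoint horizontal bands. For $x_{R}$ large, we can adjust their thickness so that all the tangencies lie on $\{x = x_{R}\}$. Along the $k$th loop the height difference decreases from $A_{k}$ to $0$, so the lifts close up in right cusps with no further crossings in the front.
\end{proof}

\section{Holomorphic curves and their local branching}\label{Sec:Holo}

\begin{assump}
For the rest of the article, $\Lambda$ is any left-right-simple link and $U = (s, t, u)$ is a holomorphic curve on $\R \times \Lambda$ in the sense below.
\end{assump}

\subsection{Curves and their indices}\label{Sec:Curves}

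Let $\Sigma$ be a compact, connected Riemann surface with non-empty boundary, let $P = P^{+} \sqcup P^{-} \subset \partial \Sigma$ be finite, and put $\dot{\Sigma} = \Sigma \setminus P$. A \emph{holomorphic curve on $\R \times \Lambda$} is a smooth map $U = (s, t, u)$ on $\dot{\Sigma}$ such that
\be
\item $s + it$ and $u$ are holomorphic, and $U(\partial \dot{\Sigma}) \subset \R \times \Lambda$;
\item in holomorphic coordinates $(\sigma, \tau) \in [0, \infty) \times [0, \pi]$ at a point of $P^{\pm}$, as $\sigma \rightarrow \infty$ we have $s \rightarrow \pm \infty$, and the paths $(t, u)(\sigma, \cdot)$ converge uniformly to a chord traversed in the direction $\pm \partial_{t}$;
\item $u$ is non-constant.\footnote{This convention is made in \cite[Section 4.2]{Avdek}. It sets aside constant maps and branched covers of trivial strips, and Theorem \ref{Thm:Main} requires it: formula \eqref{Eq:Index} assigns index $1$ to a double cover of a trivial strip with one interior branch point.}
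\ee
In particular $t$ is bounded and $u$ extends continuously to $\Sigma$. By (2) and good position,
\begin{equation}\label{Eq:Signs}
\parbox{0.8\textwidth}{at a positive puncture the oriented boundary arrives along the strand of slope $+1$ and leaves along the strand of slope $-1$, and at a negative puncture it does the reverse.}
\end{equation}

Let $\theta \in \R$ be the total angle through which the tangent line of $\lambda$ rotates as $(t, u)$ runs over the oriented components of $\partial \dot{\Sigma}$. The Maslov number of $U$ is $\mu = \theta/\pi - \half \#P$. The index in Theorem \ref{Thm:Main} is the usual expected dimension $\mu - \chi(\Sigma) + \#P$ of the moduli space before dividing by $s$-translation; see \cite[Theorem A.1]{CEL}. That is,
\begin{equation}\label{Eq:Index}
\ind(U) = \frac{\theta}{\pi} + \frac{\#P}{2} - \chi(\Sigma).
\end{equation}
The reader may take this as the definition.

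\subsection{Local form of $u$}

Let $z$ be a holomorphic coordinate centered at $\zeta \in \Sigma$, taking values in the upper half-plane if $\zeta \in \partial \Sigma$. The next lemma is standard.

\begin{lemma}\label{Lemma:Local}
Near $\zeta$ we have $u'(z) = z^{a - 1}w(z)$, where $w$ is smooth, $w(0) \neq 0$ and $a = a(\zeta) > 0$. The exponent $a$ lies in $\Z$ if $\zeta \notin P$ and in $\half + \Z$ if $\zeta \in P$. If $a \leq 1$, then $u$ is injective near $\zeta$.
\end{lemma}

\begin{proof}
At an interior point, use the Taylor series. At a point of $\partial \dot{\Sigma}$, we have $u' \in e^{i\psi}\R$ along the real axis near $0$, for a smooth real function $\psi$ which we may take to have compact support. The Poisson integral of $\psi$ is the imaginary part of a holomorphic function $g$ that is smooth up to the boundary. Then $e^{-g}u'$ is real on the axis near $0$, so it extends holomorphically by Schwarz reflection and vanishes to finite order. In both cases $a = 1$ means $u'(0) \neq 0$, which gives local injectivity.

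At a puncture, $i(u - u(\zeta))^{2}$ is real on the axis by good position. It therefore extends holomorphically, with a zero of some order $m \geq 1$. Hence $u - u(\zeta) = z^{m/2}w_{0}(z)$ with $w_{0}$ holomorphic and $w_{0}(0) \neq 0$, and we differentiate to get $a = m/2$. The two halves of the axis map to perpendicular lines, so $m$ is odd. If $m = 1$, then $(u - u(\zeta))^{2}$ is injective near $\zeta$, and so is $u$.
\end{proof}

Integrating, we obtain
\begin{equation}\label{Eq:Leading}
u(z) = u(\zeta) + cz^{a} + o(|z|^{a}), \quad c \neq 0.
\end{equation}
As $\Sigma$ is compact, the fibers of $u$ are finite and $a = 1$ outside a finite set. Define
\begin{equation*}
b(\zeta) = \lceil a(\zeta) \rceil - 1 \geq 0, \qquad b_{\partial} = \sum_{\zeta \in \partial \Sigma} b(\zeta), \qquad b_{\Int} = \sum_{\zeta \in \Int \Sigma} b(\zeta).
\end{equation*}
A point of $\dot{\Sigma}$ is critical for $u$ exactly when $b > 0$ there.

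At a boundary point, $cz^{a}$ sweeps out a \emph{sector} of angle $\pi a$, going counterclockwise from the ray along which the boundary leaves. If $a = 1$, the sector is the half-plane to the left of the oriented boundary. If $a = \half$, it is a quadrant. By \eqref{Eq:Signs}, this quadrant opens to the left or right at a positive puncture, and up or down at a negative puncture.

\section{Extreme points and index computations}\label{Sec:Index}

Let $V$ be the set of points of $\partial \dot{\Sigma}$ which $u$ sends to vertical tangencies of $\lambda$. It is finite because the fibers of $u$ are. Put
\begin{equation*}
E = V \sqcup P^{+}, \qquad h = x \circ u: \Sigma \rightarrow \R.
\end{equation*}
The function $h$ is continuous and non-constant.

\subsection{Extrema of the $x$-coordinate}

\begin{lemma}\label{Lemma:Extrema}
Let $\zeta \in \Sigma$.
\be
\item If $h$ attains its maximum or minimum at $\zeta$, then $\zeta \in E$ and $a(\zeta) \leq 1$.
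\item If $\zeta \in \partial \Sigma \setminus E$ and $a(\zeta) \leq 1$, then $h|_{\partial \Sigma}$ is strictly monotone near $\zeta$.
\item If $\zeta \in V$, then the slope of $\lambda$ passes from $+\infty$ to $-\infty$ as the oriented boundary goes through $\zeta$.
\ee
\end{lemma}

\begin{proof}
(1) By \eqref{Eq:Leading}, $\Real(cz^{a})$ does not change sign. So $\zeta$ is a boundary point whose sector lies on one side of a vertical line, and in particular $a \leq 1$. If $a = 1$, the edge of the sector is vertical and $\zeta \in V$. If $a = \half$, the quadrant opens to the left or right and $\zeta \in P^{+}$.

(2) If $a = 1$, the boundary has non-zero, non-vertical velocity at $\zeta$. If $a = \half$, then $\zeta \in P^{-}$. The boundary then runs in along one edge of a quadrant opening up or down, and out along the other, so $x$ is strictly monotone on it.

(3) By (1), the extreme values of $h$ are attained on $\partial \Sigma$, so $x_{L} \leq h \leq x_{R}$. Since $h(\zeta) \in \{x_{L}, x_{R}\}$, the point $\zeta$ is itself an extremum. Thus $a = 1$, and the sector lies to the right of $\{x = x_{L}\}$ or to the left of $\{x = x_{R}\}$, respectively. The boundary therefore moves down through a local minimum of $x|_{\lambda}$ or up through a local maximum. In both cases it goes from the branch of positive slope to the branch of negative slope.
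\end{proof}

\subsection{Two computations of the rotation angle}

\begin{prop}\label{Prop:Index}
The following identities hold:
\begin{align}
\#E &= \ind(U) + \chi(\Sigma), \label{Eq:E}\\
b_{\partial} + 2b_{\Int} &= \ind(U) - \chi(\Sigma). \label{Eq:B}
\end{align}
\end{prop}

\begin{proof}
On $\partial \Sigma \setminus (V \cup P)$, let $\phi \in (-\frac{\pi}{2}, \frac{\pi}{2})$ be the arctangent of the slope of $\lambda$. The continuous changes of $\phi$ add up to $\theta$. It jumps by $-\pi$ at each point of $V$ by Lemma \ref{Lemma:Extrema}(3), and by $\mp \frac{\pi}{2}$ at each point of $P^{\pm}$ by \eqref{Eq:Signs}. Its net change around each boundary circle is zero, so
\begin{equation*}
\theta = \pi \#V + \tfrac{\pi}{2}\left(\#P^{+} - \#P^{-}\right).
\end{equation*}
Substituting in \eqref{Eq:Index} gives \eqref{Eq:E}.

Next, remove from $\Sigma$ a coordinate disk or half-disk of radius $\epsilon$ about each point with $a \neq 1$. On the remaining surface $u$ is an immersion, and it pulls back the Euclidean metric to a flat conformal metric. The total geodesic curvature of a boundary arc is the rotation angle of its image. What remains of $\partial \Sigma$ thus contributes $\theta + o(1)$. The new boundary curves run clockwise, and their images have tangent vector $-izu'(z) = -iz^{a}w(z)$. So each semicircle contributes $-\pi a + o(1)$ and two right-angled corners, while each circle contributes $-2\pi a$ and lowers the Euler characteristic by $1$. As $\epsilon \rightarrow 0$, the Gauss--Bonnet formula becomes
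\begin{equation*}
\theta - \pi \sum_{\zeta \in \partial \Sigma} (a(\zeta) - 1) - 2\pi \sum_{\zeta \in \Int \Sigma} (a(\zeta) - 1) = 2\pi \chi(\Sigma).
\end{equation*}
Here $a - 1 = b$ away from $P$ and $a - 1 = b - \half$ on $P$. Substituting in \eqref{Eq:Index} gives \eqref{Eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Bound}]
The maximum and minimum of $h$ are attained at different points, both in $E$ by Lemma \ref{Lemma:Extrema}(1). Hence $\ind(U) + \chi(\Sigma) = \#E \geq 2$.
\end{proof}

\section{Restrictions on curves of index $1$ and $2$}\label{Sec:Main}

By Theorem \ref{Thm:Bound} and Proposition \ref{Prop:Index}, a curve with $\ind(U) \leq 2$ belongs to one of the rows of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
$\ind(U)$ & $\Sigma$ & $\#E$ & $b_{\partial} + 2b_{\Int}$ \\ \hline
$1$ & disk & $2$ & $0$ \\
$2$ & disk & $3$ & $1$ \\
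$2$ & annulus & $2$ & $2$
\end{tabular}
\end{center}
We first show that the disks in the top row are embedded, and then go through the assertions of Theorem \ref{Thm:Main}.

\subsection{Embeddedness of index $1$ disks}

\begin{prop}\label{Prop:Embedding}
If $\ind(U) = 1$, then $u$ is injective on $\Sigma$ and is an immersion on $\dot{\Sigma}$.
\end{prop}

\begin{proof}
By the table, $a \leq 1$ everywhere, so $u$ is an immersion on $\dot{\Sigma}$. The two points of $E$ are the minimum and maximum of $h$. By Lemma \ref{Lemma:Extrema}(2), they cut $\partial \Sigma$ into two arcs on which $h$ is strictly monotone. These arcs map bijectively onto the graphs of two continuous functions $f_{1}, f_{2}$ on the interval $I = h(\Sigma)$.

Let $D$ be the compact set of points on or between the graphs, so that $\Int D$ is the set of points strictly between them. Counting crossings with a vertical ray shows that $u|_{\partial \Sigma}$ has winding number $\pm 1$ about points of $\Int D$, and $0$ about points outside $D$. By the argument principle, the former have exactly one preimage and the latter have none. The set $u(\Int \Sigma) \subset D$ is open, so $u$ maps $\Int \Sigma$ bijectively onto $\Int D$. Finally, $h(\Int \Sigma)$ is a dense subinterval of $I$, so $f_{1} \neq f_{2}$ throughout the interior of $I$. Hence $u$ also maps $\partial \Sigma$ injectively to $D \setminus \Int D$.
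\end{proof}

\subsection{Proof of Theorem \ref{Thm:Main}}

Proposition \ref{Prop:Position} supplies the isotopy.

\textit{The domains and the upper bounds on positive punctures.} These are read from the table, since $P^{+} \subset E$.

\textit{In index $1$, the map $u$ is an embedding and there is a positive puncture.} The first claim is Proposition \ref{Prop:Embedding}, as $\Sigma$ is compact. For the second, Green's theorem gives the area of $D = u(\Sigma)$ as $-\int_{\partial D} y\,dx = -\int_{\partial \dot{\Sigma}} dt$, which is the sum of the jumps of $t$ at the punctures. The area is positive, and $t$ jumps upwards only at positive punctures.

\textit{There are finitely many curves of index $1$.} The set $D$ is the closure of its interior and $\partial D \subset \lambda$. So $D$ is the closure of a union of components of $\C \setminus \lambda$, and only finitely many $D$ can occur. Suppose that $U_{1}$ and $U_{2}$ give the same $D$. Then $u_{2}^{-1} \circ u_{1}$ is a biholomorphism of the domains. It matches the punctures, since these correspond to the corners of $D$. We may therefore assume that $u_{1} = u_{2}$. Then $t_{1} = t_{2}$ on $\partial \Sigma$, except perhaps at the finitely many points sent to double points of $\lambda$. The function $t_{1} - t_{2}$ is bounded and harmonic, so it vanishes. By the Cauchy--Riemann equations, $s_{1} - s_{2}$ is constant.

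\textit{In index $2$ there are no interior critical points.} Suppose that $b_{\Int} \geq 1$. By the table, $\Sigma$ is an annulus with $b_{\partial} = 0$ and $\#E = 2$. By Lemma \ref{Lemma:Extrema}(2), every extremum of $h$ on either boundary circle then lies in $E$. This gives $\#E \geq 4$, a contradiction. So $u$ has no interior critical points, and neither does $U$.

\textit{In index $2$ the maps $u$ and $U$ are simple.} By Lemma \ref{Lemma:Extrema}(1), the sets on which $h$ is maximal and minimal are disjoint, non-empty subsets of $E$. Since $\#E \leq 3$, one of them is a single point $\zeta$. Thus $u^{-1}(u(\zeta)) = \{\zeta\}$ and $a(\zeta) \leq 1$. By Lemma \ref{Lemma:Local}, $u$ is injective on an open neighborhood $N$ of $\zeta$. The compact set $u(\Sigma \setminus N)$ misses $u(\zeta)$, so $u^{-1}(u(z)) = \{z\}$ for all $z$ near $\zeta$. A branched covering of degree at least $2$ has no non-empty open set of one-point fibers. Hence neither $u$ nor $U$ factors through such a covering. \qed

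\end{document}
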